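\documentclass[11pt,a4paper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{{\mathbb R}}
\newcommand{\MS}{{\mathcal S}}
\newcommand{\MR}{{\mathcal R}}
\newcommand{\sm}{\setminus}
\newcommand{\tr}{^{\top}}

\begin{document}

\title{Symmetric Tensor Matroids and the Degree Sum Conjecture for Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jord\'an, Liu and Vill\'anyi conjectured that a graph on $n>2d+2$ vertices is generically rigid in $\R^d$ whenever the degrees of any two non-adjacent vertices sum to at least $n+d-2$. We prove this conjecture for all $n$ and $d$. It was previously known for $n\geq d(d+2)$ and for $d\leq 3$. We also determine the optimal degree sum to within an additive constant when $n\leq 2d+2$, and deduce the minimum degree conjecture of Krivelevich, Lew and Michaeli in every case except when $n=2d+2$ and $d$ is even. Following Jackson and Tanigawa, we work with the complement of the graph in the symmetric tensor matroid. We attach a tangent space of known dimension to each circuit of this matroid, and show that a graph with small degree sums cannot support so large a space.
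\end{abstract}

\section{Introduction}
This paper concerns two linear matroids on the edge set of the complete graph $K_n$ with vertex set $V$.

\begin{itemize}
\item The {\em rigidity matroid} $\MR_d(K_n)$. Take a generic map $q:V\to\R^d$, and represent the edge $uv$ by the vector in $(\R^d)^V$ with $q_u-q_v$ in position $u$, $q_v-q_u$ in position $v$, and zeros elsewhere. For $n>d$ the rank is $dn-\binom{d+1}{2}$. A graph on $V$ is {\em $d$-rigid} if its edges span this matroid. By \cite{AR}, this means that its generic bar-joint frameworks in $\R^d$ are rigid.
\item The {\em symmetric tensor matroid} $\MS_t(K_n)$, which goes back to Lov\'asz \cite{L}. Take a generic map $p:V\to\R^t$, and represent the edge $uv$ by the symmetric matrix $p_up_v\tr+p_vp_u\tr$.
\end{itemize}

\begin{theorem}[Brakensiek et al.~\cite{BDGGL}]\label{thm:dual}
For $1\leq d\leq n-2$, the matroids $\MR_d(K_n)$ and $\MS_{n-d-1}(K_n)$ are dual.
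\end{theorem}

Thus an $n$-vertex graph is $d$-rigid exactly when its complement is independent in $\MS_{n-d-1}$. Jackson and Tanigawa \cite{JT} showed that questions about dense graphs can become tractable after this translation. Among other things, they characterised $\MS_t$-independence for $t\leq5$, and for graphs of maximum degree two. We will apply their idea to an extremal problem.

For a graph $G$, let $\delta(G)$ be its minimum degree and let $\eta(G)$ be the minimum of $\deg u+\deg v$ over all pairs of distinct non-adjacent vertices, with $\eta(K_n)=\infty$. A $d$-rigid graph on $n>d$ vertices is $d$-connected and has at least $dn-\binom{d+1}{2}$ edges. Krivelevich, Lew and Michaeli proposed that a minimum degree which forces these two properties also forces rigidity.

\begin{conjecture}[{\cite[Conjecture 1]{KLM}}]\label{conj:KLM}
Let $1\leq d<n$. Every $n$-vertex graph $G$ with $\delta(G)\geq\max\{\frac{n+d}{2}-1,\ 2d-\frac{d(d+1)}{n}\}$ is $d$-rigid.
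\end{conjecture}

Let $g(n,d)$ be the least integer such that every $n$-vertex graph $G$ with $\eta(G)\geq g(n,d)$ is $d$-rigid. Jord\'an, Liu and Vill\'anyi made the following conjecture, which is stronger than Conjecture~\ref{conj:KLM} in the range where it applies.

\begin{conjecture}[{\cite[Conjecture 1.5]{JLV}}]\label{conj:JLV}
If $n>2d+2$ then $g(n,d)=n+d-2$.
\end{conjecture}

Conjecture~\ref{conj:KLM} was verified for $d=O(\sqrt n)$ in \cite{KLM}, and for $n\geq 29d$ and for $d\leq3$ in \cite{JLV}. Haslegrave, Michaeli and Nixon \cite{HMN} treated very dense cases, including the complement of a perfect matching. Conjecture~\ref{conj:JLV} was proved in \cite{JLV} for $n\geq d(d+2)$ and for $d\leq 3$, together with the general bound $g(n,d)\leq n+3d-3$. Our main result covers all $n$ and $d$.

\begin{theorem}\label{thm:main}
Let $1\leq d<n$ and let $G$ be a graph on $n$ vertices with
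\[
\eta(G)\geq\max\left\{n+d-2,\ 4d-\frac{2d(d+1)}{n}\right\}.
\]
If $n=2d+2$, when both terms equal $3d$, suppose also that $\eta(G)\geq 3d+1$. Then $G$ is $d$-rigid.
\end{theorem}

\begin{corollary}\label{cor:main}
\begin{description}
\item[(a)] Conjecture~\ref{conj:JLV} is true.
\item[(b)] If $d+2\leq n\leq 2d+1$ and $\rho=4d-2d(d+1)/n$, then $\lceil\rho\rceil-2\leq g(n,d)\leq\lceil\rho\rceil$.
\item[(c)] Conjecture~\ref{conj:KLM} is true, except possibly when $n=2d+2$ and $d$ is even.
\end{description}
\end{corollary}

We will prove Theorem~\ref{thm:main} in its dual form. For a graph $H$ with at least one edge, let $\theta(H)$ be the maximum of $\deg u+\deg v$ over the edges $uv$ of $H$.

\begin{theorem}\label{thm:tensor}
Let $t,\theta$ be positive integers and let $H$ be a graph with at most $n$ vertices and $\theta(H)\leq\theta$. Suppose that either
\begin{description}
\item[(i)] $\theta\leq t$ and $n\theta\leq 2t(t+1)$, or
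\item[(ii)] $\theta=t+1$ and $n\leq 2t-1$.
\end{description}
Then $H$ is $\MS_t$-independent.
\end{theorem}

In Section~\ref{sec:circuits} we regard the linear dependence of an $\MS_t$-circuit as a symmetric matrix and differentiate it with respect to $p$. The matrix has even rank $2k$, and together with its derivatives it spans a space of dimension exactly $kt-\binom k2+1$. We then bound this dimension from above using a carefully chosen set of $2k$ vertices. In Section~\ref{sec:count} we show by counting that the two estimates are incompatible with (i) and with (ii).

Differentiating a dependence at a generic point is a familiar device. We have in mind the work of Connelly \cite{C} and of Gortler, Healy and Thurston \cite{GHT} on global rigidity, and Belkale's tangent space proof of Horn's conjecture \cite{B}. Splitting a dimension into contributions from individual vertices is in the spirit of \cite{V,JLV}, where this is done for the rank function of $\MR_d$.

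\subsubsection*{Example}
The edges at a vertex $u$ are represented by matrices in the $t$-dimensional space $\{p_ua\tr+ap_u\tr:a\in\R^t\}$. Hence $K_{1,t+1}$ is $\MS_t$-dependent, and $\theta=t+1$ cannot be increased in Theorem~\ref{thm:tensor}. The complement of $K_{1,n-d}$ in $K_n$ is therefore not $d$-rigid. It has $\eta=n+d-3$, so $g(n,d)\geq n+d-2$.

Some restriction on the number of vertices is needed as well. Two disjoint copies of $K_{1,t}$ with centres $u$ and $v$ each span the matrix $p_up_v\tr+p_vp_u\tr$. Their union is a dependent graph with $2t+2$ vertices and $\theta=t+1$.

\subsubsection*{Notation and Terminology}
All graphs are simple. Let $H=(V,E)$ be a graph, $v\in V$ and $X\subseteq V$. We write $N(v)$ for the set of neighbours of $v$, $e(X)$ for the number of edges induced by $X$, and $e(v,X)$ for $|N(v)\cap X|$. We call $H$ an $\MS_t$-circuit if $E$ is a circuit of $\MS_t$ and $H$ has no isolated vertices. The submatrix of a matrix $A$ with rows $X$ and columns $Y$ is $A[X,Y]$. We identify $p:V\to\R^t$ with the $V\times t$ matrix whose rows are the $p_v\tr$. Finally, $z_+=\max\{z,0\}$.

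\section{Circuits of Symmetric Tensor Matroids}\label{sec:circuits}
Throughout this section, $H=(V,E)$ is an $\MS_t$-circuit with $|E|\leq\binom{t+1}{2}$.

\subsection{The tangent space of a circuit}
We need a standard fact about matrices of constant rank.

\begin{lemma}\label{lem:const}
Let $A(\tau)$ be a smooth family of matrices whose rank is constant near $\tau=0$. If $\xi\tr A(0)=0$ and $A(0)\xi'=0$, then $\xi\tr\dot A(0)\xi'=0$.
\end{lemma}
\begin{proof}
Since the rank is constant, $\xi'$ extends to a smooth family $\xi'(\tau)$ with $A(\tau)\xi'(\tau)=0$. Differentiate this equation at $0$ and multiply on the left by $\xi\tr$.
\end{proof}

Let $L$ be the space of symmetric $V\times V$ matrices $\sigma$ with $\sigma_{uv}=0$ whenever $uv\notin E$. In particular, these matrices have zero diagonal. Fix a generic $p$ and put
\[
\mu(\sigma)=p\tr\sigma p=\sum_{uv\in E}\sigma_{uv}(p_up_v\tr+p_vp_u\tr)\qquad(\sigma\in L).
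\]
Since $H$ is a circuit, $\ker\mu$ is one-dimensional. By Cramer's rule it is spanned by a matrix $\omega=\omega(p)$ whose entries are polynomials in $p$ with rational coefficients. As $p$ is generic, $p\tr\omega(p)p=0$ is a polynomial identity. For the same reason, the matrix $\omega(p)p$ and all submatrices of $\omega(p)$ have constant rank in a neighbourhood of $p$. Put
\[
k=\rank(\omega p)\qquad\mbox{and}\qquad T=\{\sigma\in L:\ \xi\tr\sigma\xi'=0\mbox{ for all }\xi,\xi'\in\ker\omega\}.
\]

\begin{lemma}\label{lem:tangent}
\begin{description}
\item[(a)] $\dim T=kt-\binom k2+1$.
\item[(b)] Let $\sigma\in T$ and $X\subseteq V$. If $\xi\in\ker\omega$ is supported on $X$ and $\omega\xi'$ vanishes on $X$, then $\xi\tr\sigma\xi'=0$.
\item[(c)] $1\leq k\leq t-1$ and $\rank\omega=2k$.
\end{description}
\end{lemma}
\begin{proof}
Let $T'\subseteq L$ be the space spanned by $\omega$ and its directional derivatives $\dot\omega$, taken at $p$ in all directions $\dot p$. Lemma~\ref{lem:const} gives $T'\subseteq T$.

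Let $M$ be the space of symmetric $t\times t$ matrices which vanish, as bilinear forms, on the subspace $\ker(\omega p)$. Then
\[
\dim M=\binom{t+1}{2}-\binom{t-k+1}{2}=kt-\binom k2 .
\]
If $a\in\ker(\omega p)$ then $pa\in\ker\omega$. Hence $\mu(T)\subseteq M$. On the other hand, differentiating $p\tr\omega p=0$ gives
\begin{equation}\label{eq:diff}
\mu(\dot\omega)=-p\tr\omega\dot p-(p\tr\omega\dot p)\tr .
\end{equation}
As $\dot p$ varies, $p\tr\omega\dot p$ runs over all $t\times t$ matrices with columns in $\ker(\omega p)^\perp$. The symmetrisations of these matrices fill $M$, so $\mu(T')=M$. Since $\ker\mu\subseteq T'$, we obtain $T=T'$ and $\dim T=\dim M+1$. This proves (a). Part (b) follows from $T=T'$ by applying Lemma~\ref{lem:const} to the submatrix $\omega[X,V]$.

We have $\dim T\leq|E|\leq\binom{t+1}{2}$, so (a) gives $k<t$. Choose a unit vector $a\in\ker(\omega p)$. Take any $\xi\in\ker(p\tr\omega)$ and put $\dot p=\xi a\tr$. By (\ref{eq:diff}), $\dot\omega$ is a multiple of $\omega$. The derivative of $\omega p$ in this direction therefore sends $a$ to $\omega\xi$. By Lemma~\ref{lem:const}, $\omega\xi$ lies in the column space of $\omega p$.

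Conversely, every column of $p$ belongs to $\ker(p\tr\omega)$. Hence $\omega$ maps $\ker(p\tr\omega)$ onto the column space of $\omega p$. The first of these spaces has dimension $|V|-k$ and contains $\ker\omega$, and the second has dimension $k$. Thus $\dim\ker\omega=|V|-2k$. Finally, $k\geq1$ because $\omega\neq0$.
\end{proof}

\subsection{Frames and levels}
Let $B\subseteq\R^V$ be the column space of $\omega$, and let $b_v$ be the column indexed by $v$. The rule $\langle\omega\xi,\omega\xi'\rangle=\xi\tr\omega\xi'$ defines a non-degenerate symmetric bilinear form on $B$, and
\[
\langle y,b_v\rangle=y(v)\qquad\mbox{for all }y\in B\mbox{ and }v\in V.
\]
In the rest of this section, orthogonality refers to this form. For $P\subseteq V$, let $B_P$ be the span of $\{b_v:v\in P\}$. We call $P$ {\em nonsingular} if $P$ is empty or $\omega[P,P]$ is nonsingular. In this case $B_P$ is non-degenerate, and restriction to $P$ is an isomorphism from $B_P$ to $\R^P$.

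A {\em frame} is a set $S\subseteq V$ which indexes a basis of $B$. Equivalently, it is a nonsingular set of size $2k$. For $X\subseteq V$, put $T_X=\{\sigma\in T:\sigma[X,X]=0\}$.

Let $S$ be a frame and $x\in V\sm S$. Write $b_x=\sum_{u\in S}\alpha_ub_u$ and put $C(x,S)=\{u\in S:\alpha_u\neq0\}$. Let $\xi_x\in\ker\omega$ be the vector with entry $1$ at $x$, entry $-\alpha_u$ at each $u\in S$, and zeros elsewhere. For each $\sigma\in T_S$ there is a unique $y\in B$ with $y(u)=\sigma_{xu}$ for all $u\in S$. Let $\Phi(x,S)$ be the space of all vectors $y$ which arise in this way.

\begin{lemma}\label{lem:Phi}
Let $S$ be a frame and $x\in V\sm S$.
\begin{description}
\item[(a)] $\dim\Phi(x,S)=\dim T_S-\dim T_{S+x}$.
\item[(b)] Every $y\in\Phi(x,S)$ lies in $B_{C(x,S)}$, and vanishes at $x$ and on $S\sm N(x)$.
\item[(c)] $\dim T\leq e(S)+\sum_{x'\in V\sm S}\dim\Phi(x',S)$.
\end{description}
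\end{lemma}
\begin{proof}
The map $\sigma\mapsto y$ has kernel $T_{S+x}$, which gives (a).

For (b), let $y$ correspond to $\sigma\in T_S$. It vanishes on $S\sm N(x)$ because $\sigma\in L$. Since $\sigma[S,S]=0$ and $\sigma_{xx}=0$,
\[
0=\xi_x\tr\sigma\xi_x=-2\sum_{u\in S}\alpha_uy(u)=-2y(x).
\]
Now let $y'\in B$ be orthogonal to $B_{C(x,S)}$, and write $y'=\omega\xi'$ with $\xi'$ supported on $S$. Then $y'$ vanishes on $C(x,S)+x$, which is the support of $\xi_x$. Lemma~\ref{lem:tangent}(b) gives
\[
0=\xi_x\tr\sigma\xi'=\sum_{u\in S}y(u)\xi'(u)=\langle y,y'\rangle .
\]
As the form is non-degenerate, $y\in B_{C(x,S)}$.

For (c), note that $T_S$ has codimension at most $e(S)$ in $T$. Suppose that $\sigma\in T_S$ has image zero in every $\Phi(x',S)$. Then $\sigma[V,S]=0$, and so $\sigma_{x'x''}=\xi_{x'}\tr\sigma\xi_{x''}=0$ for all $x',x''\in V\sm S$. Hence $\sigma=0$, and $T_S$ embeds in the direct sum of the spaces $\Phi(x',S)$.
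\end{proof}

From now on, $S$ is a frame for which $\dim T_S$ is {\em as small as possible}. For $x\in V\sm S$, put $C_x=C(x,S)$ and $\Phi_x=\Phi(x,S)$, and define the {\em level} of $x$ to be $\ell(x)=\dim\Phi_x$. For $u\in S$, let $\ell(u)$ be the largest level of a vertex $x$ with $u\in C_x$, or $0$ if there is no such vertex. Put $S_q=\{u\in S:\ell(u)\geq q\}$. Thus $C_x\subseteq S_{\ell(x)}$ for all $x\in V\sm S$.

The choice of $S$ ensures that its own vertices have spaces like the $\Phi_x$.

\begin{lemma}\label{lem:exchange}
For each $u\in S$ there is a subspace $\Phi_u$ of $B_{S_{\ell(u)}}$, of dimension at least $\ell(u)$, whose vectors vanish on $S\sm N(u)$.
\end{lemma}
\begin{proof}
We may assume that $\ell(u)\geq1$. Choose $x$ with $u\in C_x$ and $\ell(x)=\ell(u)$. Then $S'=S+x-u$ is a frame, and $C(u,S')=C_x+x-u$ spans the space $B_{C_x}\subseteq B_{S_{\ell(u)}}$. Put $\Phi_u=\Phi(u,S')$. By Lemma~\ref{lem:Phi}(b), its vectors lie in $B_{C_x}$ and vanish on $S\sm N(u)$. By Lemma~\ref{lem:Phi}(a) and the choice of $S$,
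\[
\dim\Phi_u=\dim T_{S'}-\dim T_{S+x}\geq\dim T_S-\dim T_{S+x}=\ell(x).\qedhere
\]
\end{proof}

We next enlarge the sets $S_q$ to nonsingular sets which induce many edges.

\begin{lemma}\label{lem:chain}
There is a chain $S=P_0\supseteq P_1\supseteq\cdots$ of nonsingular sets, which is eventually empty, such that for all $q\geq0$ we have $S_q\subseteq P_q$ and
\[
2e(P_q)\geq\sum_{u\in P_q}\lambda(u),\qquad\mbox{where }\lambda(u)=\max\{q':u\in P_{q'}\}.
\]
\end{lemma}
\begin{proof}
Put $P_0=S$, and put $P_q=\emptyset$ when $q$ exceeds all the levels. We construct the other sets in decreasing order of $q$. It suffices to arrange that
\begin{equation}\label{eq:step}
2e(P_q)-2e(P_{q+1})\geq q\,|P_q\sm P_{q+1}|,
\end{equation}
which is trivial for $q=0$.

Let $q\geq1$ and suppose that $P=P_{q+1}$ has been constructed. Put $A=S_q\sm P$. All vertices of $A$ have level $q$. Choose a maximal set $A_0\subseteq A$ such that $P'=P\cup A_0$ is nonsingular, and put $A_1=A\sm A_0$. For $u\in S\sm P'$, let $\bar b_u$ be the orthogonal projection of $b_u$ onto $B_{P'}^\perp$. These vectors form a basis of $B_{P'}^\perp$, so their Gram matrix $\Gamma$ is nonsingular. We have $\Gamma[A_1,A_1]=0$, since otherwise one or two vertices of $A_1$ could be added to $A_0$.

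The rows of $\Gamma$ indexed by $A_1$ are independent. Hence there is a set $A_2\subseteq S\sm(P\cup A)$ with $|A_2|=|A_1|$ such that $\Gamma[A_1,A_2]$ is nonsingular. Then $\Gamma[A_1\cup A_2,A_1\cup A_2]$ is nonsingular, and so $P_q=P\cup A\cup A_2$ is a nonsingular set containing $S_q$.

Suppose that $y\in B_{P\cup A}$ vanishes on $P'\cup A_2$. Then $y$ is a combination of the vectors $\bar b_u$ with $u\in A_1$, and the nonsingularity of $\Gamma[A_1,A_2]$ gives $y=0$. For each $u\in A$, restriction to $P'\cup A_2$ is therefore injective on $\Phi_u$. By Lemma~\ref{lem:exchange}, $e(u,P'\cup A_2)\geq q$. Thus
\[
q\,|P_q\sm P|=q|A_0|+2q|A_1|\leq\sum_{u\in A_0}e(u,P'\cup A_2)+2\sum_{u\in A_1}e(u,P'\cup A_2).
\]
The right hand side counts only edges induced by $P_q$ and not by $P$. Since $A_1$ is disjoint from $P'\cup A_2$, it counts each of them at most twice. This proves (\ref{eq:step}).
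\end{proof}

\subsection{Inequalities for the levels}
Call a vertex $x\in V\sm S$ {\em isotropic} if it has no neighbour in $C_x$. Let $w$ be the number of non-isotropic vertices in $V\sm S$. The next lemma contains everything we will need about $H$. Here and below, sums over $x$ range over $V\sm S$.

\begin{lemma}\label{lem:levels}
Suppose that $\theta(H)\leq\theta$. Then the following statements hold for all $q\geq0$ and $x\in V\sm S$.
\begin{description}
\item[(L1)] If $x$ is isotropic, then $e(x,P_{\ell(x)})\geq\ell(x)$, $|P_{\ell(x)}|\geq2\ell(x)$, and $e(x,P_q)\geq\ell(x)-\frac12|S\sm P_q|$.
\item[(L2)] If $x$ is not isotropic, then $e(x,P_{\ell(x)})\geq\ell(x)+1$.
\item[(L3)] $\sum_x e(x,P_q)\leq\sum_{u\in P_q}\left(\frac\theta2-\lambda(u)\right)$.
\item[(L4)] $\sum_x\ell(x)\geq k(2t+1-k-\theta)+w+2$.
\end{description}
\end{lemma}
\begin{proof}
Put $P=P_{\ell(x)}$. We have $\Phi_x\subseteq B_{C_x}\subseteq B_P$. By Lemma~\ref{lem:Phi}(b), restriction to $P$ embeds $\Phi_x$ in $\R^{N(x)\cap P}$, so $e(x,P)\geq\ell(x)$. The image satisfies the equation $\sum_{u\in C_x}\alpha_uy(u)=0$. If $x$ has a neighbour in $C_x$, then this equation is non-trivial on $\R^{N(x)\cap P}$, and (L2) follows.

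Suppose that $x$ is isotropic. Then every $y\in\Phi_x$ vanishes on $C_x$, so is orthogonal to $B_{C_x}\supseteq\Phi_x$. Hence $\Phi_x$ is a totally isotropic subspace of the non-degenerate space $B_P$, and $|P|\geq2\ell(x)$. The kernel of the restriction map $\Phi_x\to\R^{N(x)\cap P_q}$ is a totally isotropic subspace of $B_{P_q}^\perp$, which is non-degenerate of dimension $|S\sm P_q|$. This kernel therefore has dimension at most $\frac12|S\sm P_q|$, and (L1) follows.

Since $P_q$ is nonsingular, some term in the expansion of $\det\omega[P_q,P_q]$ is nonzero. Thus there is a permutation $\pi$ of $P_q$ such that $u\pi(u)\in E$ for all $u\in P_q$. Summing $\deg u+\deg\pi(u)\leq\theta$ gives
\begin{equation}\label{eq:ore}
2e(P_q)+\sum_xe(x,P_q)\leq\sum_{u\in P_q}\deg u\leq\frac\theta2|P_q|.
\end{equation}
Together with Lemma~\ref{lem:chain}, this proves (L3).

By (L1) and (L2), $\sum_xe(x,S)\geq\sum_x\ell(x)+w$. Lemma~\ref{lem:Phi}(c) and the case $q=0$ of (\ref{eq:ore}) now give
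\[
2\dim T\leq2e(S)+2\sum_x\ell(x)\leq k\theta+\sum_x\ell(x)-w.
\]
Since $2\dim T=k(2t+1-k)+2$ by Lemma~\ref{lem:tangent}(a), we obtain (L4).
\end{proof}

\section{Degree Sums and Independence}\label{sec:count}
In the first two subsections we prove Theorem~\ref{thm:tensor}. Suppose, for a contradiction, that it fails. Its hypotheses pass to subgraphs, so we may take the counterexample $H=(V,E)$ to be an $\MS_t$-circuit. We have
\[
|V|=\sum_{uv\in E}\left(\frac1{\deg u}+\frac1{\deg v}\right)\geq\frac{4|E|}{\theta}.
\]
In both (i) and (ii) it follows that $|E|\leq n\theta/4\leq\binom{t+1}{2}$. We may therefore use the results and notation of Section~\ref{sec:circuits}.

\subsection{A convexity bound}

\begin{lemma}\label{lem:convex}
$\sum_x\ell(x)\leq k\theta\left(1-\frac{2k}{n}\right)$.
\end{lemma}
\begin{proof}
Put $\alpha=\frac\theta2\left(\frac{2k}n\right)^2$. Define $f(0)=0$ and $f(q)=(1-\alpha/q)_+$ for $q\geq1$. This function is non-negative and non-decreasing. Each $x$ has at least $\ell(x)$ neighbours $u\in S$ with $\lambda(u)\geq\ell(x)$, so
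\[
\ell(x)-\alpha\leq\ell(x)f(\ell(x))\leq\sum_{u\in N(x)\cap S}f(\lambda(u))=\sum_{q\geq1}\bigl(f(q)-f(q-1)\bigr)e(x,P_q).
\]
Summing over $x$ and applying (L3) gives
\[
\sum_x\ell(x)\leq(n-2k)\alpha+\sum_{u\in S}f(\lambda(u))\left(\frac\theta2-\lambda(u)\right).
\]
For $q>0$, the inequality of arithmetic and geometric means gives
\[
\left(1-\frac\alpha q\right)\left(\frac\theta2-q\right)\leq\left(\sqrt{\theta/2}-\sqrt\alpha\right)^2=\frac\theta2\left(1-\frac{2k}n\right)^2 .
\]
Hence $\sum_x\ell(x)\leq(n-2k)\alpha+k\theta(1-2k/n)^2=k\theta(1-2k/n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}(i)]
By (L4), Lemma~\ref{lem:convex} and the bound $n\leq2t(t+1)/\theta$,
\[
2t+1<2\theta+k-\frac{2k\theta}{n}\leq2\theta+k\left(1-\frac{\theta^2}{t(t+1)}\right).
\]
Since $\theta\leq t$, the coefficient of $k$ on the right is positive. Replacing $k$ by $t$ gives $t+1<2\theta-\theta^2/(t+1)$. This says that $(t+1-\theta)^2<0$, a contradiction.
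\end{proof}

\subsection{The case $\theta=t+1$}
In this case Lemma~\ref{lem:convex} only shows that there are few non-isotropic vertices. We finish by counting vertices level by level, using the extra information in (L1).

\begin{proof}[Proof of Theorem~\ref{thm:tensor}(ii)]
We may take $n=2t-1$. Put $j=t-k\geq1$. Then $\theta=k+j+1$ and $|V\sm S|\leq2j-1$, and (L4) becomes
\begin{equation}\label{eq:total}
\sum_x\ell(x)\geq kj+w+2.
\end{equation}
Lemma~\ref{lem:convex} gives $\sum_x\ell(x)\leq kj+k(2j-k-1)/(2k+2j-1)$. Hence
\begin{equation}\label{eq:w}
w\leq\frac{k(2j-k-1)}{2k+2j-1}\leq\frac{k(2j-k)}{2k+2j}\leq\frac j3,
\end{equation}
where the last inequality is equivalent to $3k^2-4kj+2j^2\geq0$.

We add artificial isotropic vertices of level $0$, with no neighbours, until $|V\sm S|=2j-1$. This does not affect (L1)--(L4). For $q\geq0$, put
\[
Z_q=|P_q|,\qquad z_q=2k-Z_q,\qquad E_q=\sum_{u\in P_q}\left(\lambda(u)-\frac{k+1}2\right).
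\]
Let $n_q$ be the number of vertices of $V\sm S$ of level at least $q$. Let $i_q$ and $w_q$ be the numbers of isotropic and non-isotropic vertices of $V\sm S$ of level less than $q$. Thus $n_q+i_q+w_q=2j-1$.

\begin{claim}\label{claim:threshold}
For all $q\geq0$,
\[
i_q\frac{z_q}2+w_q\min\{z_q,q\}\geq j\frac{z_q}2+E_q+2w+2 .
\]
\end{claim}
\begin{proof}
Put $r(x)=\ell(x)-e(x,P_q)$ if $x$ is isotropic, and $r(x)=\ell(x)+1-e(x,P_q)$ otherwise. If $\ell(x)\geq q$ then $r(x)\leq0$, by (L1) and (L2). If $\ell(x)<q$ then $r(x)\leq z_q/2$ for isotropic $x$ by (L1), and $r(x)\leq\min\{z_q,q\}$ for non-isotropic $x$ by (L2). So $\sum_xr(x)$ is at most the left hand side.

On the other hand, (L3) says that $\sum_xe(x,P_q)\leq jZ_q/2-E_q$. By (\ref{eq:total}), $\sum_xr(x)\geq kj+2w+2-jZ_q/2+E_q$, which is the right hand side.
\end{proof}

Taking $q=0$ gives $E_0\leq-2w-2$. Clearly $E_q\geq0$ when $q>k/2$. Let $a$ be the largest integer with $E_a\leq-2w-2$. Then $0\leq a\leq k/2$. Put $b=k-2a\geq0$. We have
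\begin{equation}\label{eq:budget}
\sum_{q>a}Z_q=\sum_{u\in P_a}(\lambda(u)-a)=E_a+Z_a\frac{b+1}2\leq k(b+1)-2w-2 .
\end{equation}
Also $\sum_x\ell(x)\leq a(2j-1)+\sum_{q>a}n_q$, so (\ref{eq:total}) gives
\begin{equation}\label{eq:need}
\sum_{q>a}n_q\geq jb+a+w+2 .
\end{equation}

Let $q>a$. Then $E_q+2w+2>0$, so Claim~\ref{claim:threshold} implies that $z_q>0$. Put $\varphi_q=\min\{1,(2q/z_q-1)_+\}$, so that $\min\{z_q,q\}\leq(1+\varphi_q)z_q/2$. The claim then gives $i_q+(1+\varphi_q)w_q>j$. Equivalently,
\begin{equation}\label{eq:nq}
n_q<j-1+\varphi_qw_q\qquad\mbox{for all }q>a.
\end{equation}
We will contradict (\ref{eq:need}) in each of two cases.

\paragraph{Case 1: every isotropic vertex has level at most $k/2$.}
Put $h=\lfloor k/2\rfloor$ and $\beta=h-a$, so that $0\leq\beta\leq b/2$. Let $w'$ be the number of vertices of $V\sm S$ of level greater than $h$. They are all non-isotropic. Hence $n_q\leq w'$ for $q>h$, and $n_q\leq j+w-w'$ for $a<q\leq h$ by (\ref{eq:nq}).

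Suppose that $\ell(x)>h$. By (L2), $Z_q\geq\ell(x)+1>k/2$ for all $q\leq\ell(x)$. Then (\ref{eq:budget}) gives $\ell(x)-a\leq2b+1$. So at most $2b+1-\beta$ values $q>h$ have $n_q>0$. Using $w'\leq w\leq j/3$, we obtain
\begin{align*}
\sum_{q>a}n_q&\leq\beta(j+w-2w')+(2b+1)w'\\
&\leq\frac b2(j+w)+(b+1)w'\ \leq\ \frac b2(j+3w)+w\ \leq\ jb+w .
\end{align*}
This contradicts (\ref{eq:need}).

\paragraph{Case 2: some isotropic vertex has level greater than $k/2$.}
Let $\gamma$ be the largest level of an isotropic vertex. By (L1), $Z_q\geq2\gamma$ for all $q\leq\gamma$. In particular $\gamma\leq k$. Put
\[
m=k-\gamma\geq0,\qquad D=\gamma-m\geq1,\qquad s=m-a.
\]
Then $k=2m+D$, $\gamma-a=D+s$ and $b=D+2s$. By (\ref{eq:budget}), $2\gamma(\gamma-a)<k(b+1)$. Since $2\gamma>k$, this gives $\gamma-a\leq b$, that is, $s\geq0$.

Put $R=\sum_{a<q\leq\gamma}(Z_q-2\gamma)+\sum_{q>\gamma}Z_q$. Subtracting $2\gamma(D+s)$ from (\ref{eq:budget}) gives
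\begin{equation}\label{eq:R}
0\leq R\leq2m(s+1)-D(D-1)-2w-2 .
\end{equation}
In particular $m\geq1$ and $D(D-1)\leq2m(s+1)$.

We now estimate $n_q$. Suppose first that $a<q\leq\gamma$. Then $Z_q-2\gamma=2m-z_q\geq0$, and
\[
\varphi_q\leq\frac{(Z_q-2\gamma)+2(q-m)_+}{m}.
\]
Indeed, if $z_q<m$ then the right hand side exceeds $1$. If $z_q\geq m$ then we use $2q/z_q-1=\bigl((2m-z_q)+2(q-m)\bigr)/z_q$.

Suppose next that $q>\gamma$. All vertices counted by $n_q$ are non-isotropic, and if there is one then $Z_q>q>m$ by (L2). Hence $n_q\leq wZ_q/m$.

We have $\sum_{q\leq\gamma}2(q-m)_+=D(D+1)$. These estimates, with (\ref{eq:nq}) and (\ref{eq:R}), therefore give
\begin{align*}
\sum_{q>a}n_q&\leq(j-1)(D+s)+\frac wm\bigl(R+D(D+1)\bigr)\\
&\leq(j-1)(D+s)+2ws+\frac{2w(\gamma-1-w)}{m}.
\end{align*}
Now $4w(\gamma-1-w)\leq(\gamma-1)^2$, and
\[
(\gamma-1)^2=m^2+2m(D-1)+(D-1)^2\leq2m(\gamma-1)+2m(s+1)=2m(\gamma+s).
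\]
Since $\gamma=a+D+s$, we conclude that
\[
\sum_{q>a}n_q\leq(j-1)(D+s)+2ws+\gamma+s=jb+a-(j-2w-1)s .
\]
By (\ref{eq:w}), $j>2w$. The right hand side is thus at most $jb+a$, which contradicts (\ref{eq:need}). This completes the proof of Theorem~\ref{thm:tensor}.
\end{proof}

\subsection{Rigidity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $G$ is not complete. Let $H$ be its complement, and put $t=n-d-1$ and $\theta=\theta(H)=2(n-1)-\eta(G)$. We have the identity
\begin{equation}\label{eq:identity}
2(n-1)-\frac{2t(t+1)}n=4d-\frac{2d(d+1)}n .
\end{equation}
The two bounds on $\eta(G)$ therefore say that $\theta\leq t+1$ and $n\theta\leq2t(t+1)$. In particular $t\geq1$.

If $\theta\leq t$, then (i) of Theorem~\ref{thm:tensor} holds. If $\theta=t+1$, then $n\leq2t$. Equality would mean that $n=2d+2$ and $\eta(G)=3d$, which we have excluded, so (ii) holds. In either case $H$ is $\MS_t$-independent. By Theorem~\ref{thm:dual}, $G$ spans $\MR_d(K_n)$.
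\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The first term of the maximum in Theorem~\ref{thm:main} exceeds the second by $(n-d)(n-2d-2)/n$. This gives the upper bounds in (a) and (b). The lower bound in (a) is the example in the Introduction.

For the lower bound in (b), put $t=n-d-1$ and $\Delta=\lfloor(t(t+1)+1)/n\rfloor+1$. Then $\Delta\leq n-1$, so there is an $n$-vertex graph of maximum degree at most $\Delta$ with $\lfloor n\Delta/2\rfloor>\binom{t+1}2$ edges. Its complement $G$ has too few edges to be $d$-rigid. By (\ref{eq:identity}), $\eta(G)\geq2(n-1)-2\Delta\geq\rho-2-2/n$. Hence $g(n,d)\geq\eta(G)+1>\rho-2$.

Part (c) follows from Theorem~\ref{thm:main} and the inequality $\eta(G)\geq2\delta(G)$. Note that when $n=2d+2$ and $d$ is odd, $2\delta(G)\geq3d$ implies $2\delta(G)\geq3d+1$.
\end{proof}

As observed in \cite{JLV}, results of this kind carry over to global rigidity, because every $(d+1)$-rigid graph is globally rigid in $\R^d$ by a theorem of Jord\'an \cite{J}. Thus every graph $G$ with $n\geq2d+5$ vertices and $\eta(G)\geq n+d-1$ is globally rigid in $\R^d$. This bound is best possible, as is shown by $K_{n-1}$ together with a vertex of degree $d$.

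\medskip\noindent
{\bf Remark.} For $n=2d+2$, which lies outside the range of Conjecture~\ref{conj:JLV}, our results give $g(n,d)\in\{3d,3d+1\}$. The proof of Theorem~\ref{thm:tensor}(ii) uses the bound $|V\sm S|\leq2j-1$ in (\ref{eq:w}), (\ref{eq:need}) and (\ref{eq:nq}), and we have not been able to extend it to graphs on $2t$ vertices. Such an extension would show that $g(2d+2,d)=3d$, and would remove the exception in Corollary~\ref{cor:main}(c).

\end{document}
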